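\documentclass[12pt]{article}
\usepackage[hmargin=2.3cm,vmargin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{On triangle-free graphs with large algebraic connectivity:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Andr\'asfai, Erd\H{o}s, and S\'os, minimum degree above $\frac{2n}{5}$ forces a triangle-free graph of order $n$ to be bipartite. Chen, Li, and Wang recently found the corresponding threshold for the algebraic connectivity $\mu_2$: the condition $\mu_2\ge\frac n3$ suffices, and no smaller constant does. Their proof rests on the Brandt--Thomass\'e classification of dense maximal triangle-free graphs. We give a short elementary proof that needs no structure theorem. Its main step is to read off a test vector from two large maximal independent sets that overlap as much as possible. The same vector shows that every non-bipartite triangle-free graph satisfies the stronger inequality $2\mu_2+\delta<n$, where $\delta$ is the minimum degree.
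\end{abstract}

\section{Introduction}

A triangle-free graph whose minimum degree $\delta(G)$ is large compared with its order has a very restricted shape. The first result of this kind is the following, in which balanced blow-ups of $C_5$ show that the bound cannot be lowered.

\begin{theorem}[Andr\'asfai, Erd\H{o}s, and S\'os~\cite{AES}]\label{thm:AES}
If $G$ is a triangle-free graph of order $n$ and $\delta(G)>\frac{2n}{5}$, then $G$ is bipartite.
\end{theorem}

Below this bound the picture is far more complicated. Brandt and Thomass\'e~\cite{BT} proved that the maximal triangle-free graphs with $\delta(G)>\frac n3$ are blow-ups of members of two infinite families, the Andr\'asfai graphs and the Vega graphs. \L{}uczak, Polcyn, and Reiher~\cite{LPR2} later proved stronger forms of this theorem.

\medskip
This note concerns a spectral version of Theorem~\ref{thm:AES}. Let $L(G)$ be the \emph{Laplacian matrix} of $G$, that is, the diagonal matrix of degrees minus the adjacency matrix. Its second smallest eigenvalue $\mu_2(G)$ is the \emph{algebraic connectivity} of $G$. Fiedler~\cite{F} showed that $\mu_2(G)\le\delta(G)$ unless $G$ is complete, so Theorem~\ref{thm:AES} remains true with $\mu_2$ in place of $\delta$. Chen, Li, and Wang determined the correct constant for $\mu_2$.

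\begin{theorem}[Chen, Li, and Wang~{\cite[Theorem~1.3]{CLW}}]\label{thm:main}
If $G$ is a triangle-free graph of order $n$ and $\mu_2(G)\ge\frac n3$, then $G$ is bipartite. The statement becomes false if $\frac13$ is replaced by any smaller constant.
\end{theorem}

The proof in~\cite{CLW} applies the Brandt--Thomass\'e theorem and then examines the resulting blow-ups in four cases: $C_5$, the larger Andr\'asfai graphs, the Gr\"otzsch graph, and the other Vega graphs. We know of no other proof.

We prove Theorem~\ref{thm:main} directly. The proof of bipartiteness uses no outside result except the variational description of $\mu_2$, and it has no case analysis. Its new ingredient is Lemma~\ref{lem:key}, which produces two vertex sets $C$ and $S$ with no edge between them such that no vertex is adjacent to more than half of $S$. A function that is constant on $C$, constant on $S$, and zero elsewhere then finishes the proof.

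Some parts of the argument have precedents. Choosing a configuration in which two sets overlap as much as possible is the device behind Brandt's short proof~\cite{B} of the Andr\'asfai--Erd\H{o}s--S\'os theorem, where the two sets are cliques. Intersections of large independent sets in triangle-free graphs are also used in~\cite{LPR1}. The first step of our proof, which obtains $\delta(G)>\frac n3$, has a counterpart in~\cite{CLW}, and the graphs showing sharpness are taken from that paper. Section~\ref{sec:remarks} contains a strengthening of Theorem~\ref{thm:main} and two questions.

\section{Preliminaries}

Throughout, graphs are simple and have $n\ge2$ vertices. We write $N(v)$ for the neighborhood of a vertex $v$. In a triangle-free graph every neighborhood is independent, and adjacent vertices have disjoint neighborhoods.

Applying the Courant--Fischer principle (see~\cite{BH}) to a function minus its mean gives the following standard inequality.

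\begin{lemma}\label{lem:rayleigh}
For every $n$-vertex graph $G$ and every $f:V(G)\to\mathbb R$,
\[
\mu_2(G)\Big(\sum_{v}f(v)^2-\frac1n\Big(\sum_v f(v)\Big)^2\Big)\le\sum_{uv\in E(G)}\big(f(u)-f(v)\big)^2 .
\]
The factor multiplying $\mu_2(G)$ is positive unless $f$ is constant.
\end{lemma}

In particular, $\mu_2(G)=0$ if $G$ has an isolated vertex. We also need a strict form of Fiedler's bound. It can be deduced from the known equality case~\cite{KMNS}, but a direct proof is just as quick.

\begin{lemma}\label{lem:strict}
If $G$ is triangle-free and not bipartite, and $\delta(G)\ge1$, then $\mu_2(G)<\delta(G)$.
\end{lemma}

\begin{proof}
Let $v$ be a vertex of degree $\delta=\delta(G)$, let $U:=V(G)\setminus(N(v)\cup\{v\})$, and let $t:=|U|$. If every vertex of $U$ were adjacent to every vertex of $N(v)$, then $U\cup\{v\}$ would lie in a neighborhood. Both $U\cup\{v\}$ and $N(v)$ would then be independent, and $G$ would be bipartite. Hence $t\ge1$, and fewer than $\delta t$ edges join $U$ to $N(v)$.

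Let $f$ be $t$ at $v$, $-1$ on $U$, and $0$ on $N(v)$. The values of $f$ sum to zero, so Lemma~\ref{lem:rayleigh} gives $\mu_2(G)(t^2+t)<\delta t^2+\delta t$.
\end{proof}

\section[Triangle-free graphs]{Triangle-free graphs with $\mu_2(G)\ge\frac n3$}

We first prove the combinatorial lemma and then deduce Theorem~\ref{thm:main}.

\subsection{Two independent sets with the largest intersection}

\begin{lemma}\label{lem:key}
Let $G$ be an $n$-vertex non-bipartite triangle-free graph with minimum degree $\delta>\frac n3$. Then there are positive integers $c,m$ with $c+m=\delta$, and disjoint sets $C,S\subseteq V(G)$ with $|C|=c$ and $|S|=2m$, such that
\begin{enumerate}[label=(\roman*)]
\setlength{\itemsep}{0em}
\item no edge joins $C$ to $S$;
\item every vertex of $G$ has at most $m$ neighbors in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a set \emph{large} if it is an inclusion-maximal independent set with at least $\delta$ vertices. Every vertex lies in a neighborhood, and every neighborhood extends to a large set, so the large sets cover $V(G)$. Since $G$ is not bipartite, there are at least three of them, and since $3\delta>n$, some two of them meet. Choose distinct large sets $I$ and $J$ for which $C:=I\cap J$ has the greatest possible size $c$. Then $c\ge1$.

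Take $b\in J\setminus I$. As $I$ is a maximal independent set, $b$ has a neighbor $a\in I$. The sets $N(a)$, $N(b)$, and $C$ are pairwise disjoint, so $c\le n-2\delta<\delta$. Thus $m:=\delta-c$ is positive. Since $|I|,|J|\ge c+m$, we may choose
\[
P\subseteq I\setminus J\quad\text{and}\quad Q\subseteq J\setminus I\quad\text{with}\quad |P|=|Q|=m .
\]
Let $S:=P\cup Q$. Then (i) holds, because $C\cup P\subseteq I$ and $C\cup Q\subseteq J$.

For (ii), suppose that $T:=N(w)\cap S$ has more than $m$ elements for some vertex $w$. Then $T$ meets both $P$ and $Q$. The set $T$ is independent, so by (i) the set $C\cup T$ is independent too. It has more than $c+m=\delta$ vertices and therefore extends to a large set $K$. Now $K\ne I$ because $T$ meets $Q$, and $|K\cap I|>c$ because $T$ meets $P$. This contradicts the choice of $I$ and $J$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

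\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G$ is triangle-free and not bipartite, and that $\mu_2(G)\ge\frac n3$. Then $G$ has no isolated vertex, so $\delta:=\delta(G)>\frac n3$ by Lemma~\ref{lem:strict}. Take $c,m,C,S$ from Lemma~\ref{lem:key}, let $R:=V(G)\setminus(C\cup S)$, and define
\[
f(v):=\begin{cases}2c,&v\in S,\\ -m,&v\in C,\\ 0,&v\in R.\end{cases}
\]
Then $\sum_v f(v)=3cm$ and $\sum_v f(v)^2=cm(8c+m)$.

By (i), every edge along which $f$ changes joins $R$ to $S\cup C$. Each of the $n-c-2m$ vertices of $R$ has at most $m$ neighbors in $S$, by (ii), and at most $c$ neighbors in $C$. Hence
\[
\sum_{uv\in E(G)}\big(f(u)-f(v)\big)^2\le(n-c-2m)\big(m\cdot4c^2+c\cdot m^2\big).
\]
Applying Lemma~\ref{lem:rayleigh} and dividing by $cm$, we obtain
\begin{equation}\label{eq:main}
\mu_2(G)\Big(8c+m-\frac{9cm}{n}\Big)\le(n-c-2m)(4c+m),
\end{equation}
where the factor multiplying $\mu_2(G)$ is positive. Since $\mu_2(G)\ge\frac n3$, it follows that
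\[
0\le 3(n-c-2m)(4c+m)-n(8c+m)+9cm=(4c+2m)\big(n-3(c+m)\big).
\]
But $3(c+m)=3\delta>n$, a contradiction.

\medskip
It remains to show that $\frac13$ cannot be lowered. For $\ell\ge1$, let $H_\ell:=K_{\ell,2\ell+2}$ have sides $Y$ and $X_1\cup X_2\cup\{u_1,u_2\}$, where $|Y|=|X_1|=|X_2|=\ell$. Its Laplacian eigenvalues lie in $\{0,\ell,2\ell+2,3\ell+2\}$, and $\mu_2(H_\ell)=\ell$ (see~\cite{BH}). Form $B_\ell$ from $H_\ell$ by deleting the edges at $u_1$ and $u_2$, joining $u_i$ to all of $X_i$ for $i=1,2$, and adding the edge $u_1u_2$. Then $B_\ell$ is the blow-up of $C_5$ with consecutive parts $\{u_1\},X_1,Y,X_2,\{u_2\}$, so it is triangle-free and not bipartite.

We have changed $4\ell+1$ adjacencies. The degrees have changed by $2$ on $Y$ and by $1$ elsewhere. So the squares of the entries of $L(B_\ell)-L(H_\ell)$ sum to $2(4\ell+1)+4\ell+(2\ell+2)=14\ell+4$. By Weyl's inequality~\cite{HJ}, the $j$th smallest eigenvalues of two real symmetric matrices differ by at most the spectral norm of their difference, and hence by at most its Frobenius norm. Therefore
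\[
\frac{\mu_2(B_\ell)}{|V(B_\ell)|}\ge\frac{\ell-\sqrt{14\ell+4}}{3\ell+2},
\]
and the right-hand side tends to $\frac13$ as $\ell\to\infty$.
\end{proof}

\section{Remarks and questions}\label{sec:remarks}

Inequality~\eqref{eq:main} gives a little more than we have used.

\begin{remark}\label{rem:stronger}
Every $n$-vertex non-bipartite triangle-free graph $G$ satisfies $2\mu_2(G)+\delta(G)<n$.
\end{remark}

To see this, write $\delta=\delta(G)$. If $\delta=0$, then $\mu_2(G)=0$, and if $1\le\delta\le\frac n3$, then Lemma~\ref{lem:strict} gives the claim. If $\delta>\frac n3$, then~\eqref{eq:main} holds, since its derivation used only Lemmas~\ref{lem:rayleigh} and~\ref{lem:key}. As $c+m=\delta$, we have
\[
(n-\delta)\Big(8c+m-\frac{9cm}{n}\Big)-2(n-c-2m)(4c+m)=m(3\delta-n)\Big(1+\frac{3c}{n}\Big)>0 .
\]
Together with~\eqref{eq:main}, this gives $2\mu_2(G)<n-\delta$.

The graphs $B_\ell$ show that Remark~\ref{rem:stronger} is asymptotically sharp when $\delta(G)/n$ tends to $\frac13$. We do not know the best bound in the rest of the range left open by Theorem~\ref{thm:AES}.

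\begin{question}
For $\frac13<d\le\frac25$, what is the supremum of $\mu_2(G)/|V(G)|$ over all non-bipartite triangle-free graphs $G$ with $\delta(G)\ge d\,|V(G)|$?
\end{question}

Chen, Li, and Wang also prove two separate theorems on graphs of odd girth at least $2k+1$ with $k\ge3$ \cite[Theorems~1.4 and~1.5]{CLW}, which we have not treated here. The proof of the second is already elementary. The first states that $\mu_2(G)>\frac{4n}{6k-1}$ forces such a graph to be bipartite, and its proof relies on a structure theorem of Lu and Wang.

\begin{question}
Is there an analogue of Lemma~\ref{lem:key} for larger odd girth that yields the bound $\frac{4n}{6k-1}$, or a better one, without a structure theorem?
\end{question}

\end{document}
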